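\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Spectral convergence for $\delta'$-like potentials]
{A short proof of spectral convergence for the Schr\"odinger operators
with $\delta'$-like potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golovaty and Man'ko studied a confining Schr\"odinger operator on the line
perturbed by the potential $\alpha\eps^{-2}\Psi(\eps^{-1}x)$. They proved that
its bounded eigenvalues approach those of a solvable model at the rate $\eps$,
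and that the eigenfunctions converge at the rate $\sqrt\eps$. We derive this
theorem from a piecewise linear change of variable and one two-sided inequality
between quadratic forms. No asymptotic expansions, correctors or quasimodes are
needed, and one argument serves both resonant and non-resonant coupling
constants. The argument also covers double limit eigenvalues, counts the
eigenvalues that escape to $-\infty$, and gives the exact coefficient of
$\sqrt\eps$ in the error for the eigenfunctions.
\end{abstract}

\subjclass[2020]{34L40, 34L15, 81Q10}
\keywords{Schr\"odinger operator, point interaction, $\delta'$-potential,
quadratic form, minimax principle}

\maketitle

\section*{Introduction}

This paper is concerned with the approximation of a narrow and strong potential
on the line by a \emph{point interaction}, that is, by coupling conditions at a
single point. Operators with such conditions are known as \emph{solvable
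models}; their theory is presented in \cite{AGHH}.

For potentials that imitate the derivative of the Dirac function, the correct
model depends on the shape of the potential. Golovaty and Man'ko \cite{GM} found
the model for every smooth compactly supported shape. Their main theorem
\cite[Theorem~6.2]{GM} compares the eigenvalues and eigenfunctions of the two
operators. Related convergence results have since been obtained for resolvents
\cite{GH10,GH13,G13} and on metric graphs \cite{EM,C,B22}.

Our aim is a simpler proof of that theorem. When the support of the perturbation
is stretched to a fixed interval, all of the singular dependence on $\eps$ is
collected in one factor $\eps^{-1}$ in front of a fixed quadratic form. The
kernel of this form is the form domain of the solvable model, and its negative
subspace accounts for the eigenvalues that escape to $-\infty$. The minimax
principle then locates every bounded eigenvalue together with its number. We use
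no result of \cite{GM} or of the later papers.

\section{Problem Statement and Main Results}

\subsection{Problem statement}
Let $U$ be a smooth real function with $U(x)\to+\infty$ as $|x|\to\infty$. Fix
$\alpha\in\R$ and a real \emph{profile} $\Psi\in C_0^\infty(\R)$ with
$\supp\Psi\subset[-1,1]$. For $\eps\in(0,1)$ let
$\cH_\eps=\cH_\eps(\alpha,\Psi)$ be the selfadjoint operator in $L_2(\R)$
obtained by closing
\[
 -\frac{d^2}{dx^2}+U(x)+\frac{\alpha}{\eps^2}\Psi\Bigl(\frac x\eps\Bigr)
\]
from $C_0^\infty(\R)$. The limit operator is defined through the Neumann problem
\begin{equation}\label{Neumann}
 -w''+\alpha\Psi w=0\quad\text{on } I=(-1,1),\qquad w'(-1)=w'(1)=0 .
\end{equation}
The \emph{resonance set} $\Sigma_\Psi$ consists of those $\alpha$ for which
\eqref{Neumann} has a nontrivial solution. By uniqueness for the Cauchy problem,
such a solution does not vanish at $\pm1$ and is unique up to a factor. For
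$\alpha\in\Sigma_\Psi$ let $W$ be the solution with $W(-1)=1$. The number
$\theta=W(1)$ is the value $\theta_\Psi(\alpha)$ of the \emph{coupling function}
of \cite{GM}. For $\alpha\notin\Sigma_\Psi$ we put $W=0$. In either case the
solutions of \eqref{Neumann} are the multiples of $W$, and each of them
satisfies $w=w(-1)W$.

The operator $\cH=\cH(\alpha,\Psi)$ acts as $-f''+Uf$ on $\R\setminus\{0\}$. Its
domain is the part of the maximal domain in $L_2(\R)$ singled out by the
conditions
\begin{equation}\label{coupling}
\begin{aligned}
 &f(-0)=f(+0)=0 &&\text{if }\alpha\notin\Sigma_\Psi,\\
 &f(+0)=\theta f(-0),\quad \theta f'(+0)=f'(-0) &&\text{if }\alpha\in\Sigma_\Psi .
\end{aligned}
\end{equation}
In the first case $\cH=S_-\oplus S_+$, where $S_\pm$ are the Dirichlet operators
with potential $U$ on the two half-axes.

The spectra of $\cH_\eps$ and $\cH$ are discrete, since $U\to+\infty$. We denote
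their eigenvalues by $\lambda_k^\eps$ and $\lambda_k$, $k\ge1$, in nondecreasing
order and with multiplicity. Let $y_k^\eps$ and $v_k$ be corresponding real
orthonormal eigenfunctions. Let $N$ be the number of eigenvalues
$\lambda^\eps_k$ that tend to $-\infty$ as $\eps\to0$. The theorem of Golovaty
and Man'ko states that if $\sigma(S_-)\cap\sigma(S_+)=\emptyset$, then for
every $k$
\begin{equation}\label{goal}
 |\lambda^\eps_{k+N}-\lambda_k|\le c_1\eps,\qquad
 \|y^\eps_{k+N}-v_k\|\le c_2\sqrt\eps .
\end{equation}
Here $\|\cdot\|$ is the norm of $L_2(\R)$, and the sign of $y^\eps_{k+N}$ is
understood to be suitably chosen.

\subsection{Structure of Paper}
In Sec.~\ref{SecForms} we transfer both eigenvalue problems to one Hilbert space
that does not depend on $\eps$. In Sec.~\ref{SecValues} we prove the first
estimate in \eqref{goal} and compute $N$. Sec.~\ref{SecHistory} compares the
method with earlier ones and names the sources of its ingredients. In
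Sec.~\ref{SecFunctions} we treat the eigenfunctions and conclude with the main
result, Theorem~\ref{ThMain}. The assumption on $\sigma(S_\pm)$ enters only in
that last step.

\section{Quadratic Forms of $\cH_\eps$ and $\cH$ and Auxiliary Results}
\label{SecForms}

All coefficients are real, so we work with real functions. Adding a constant to
$U$ shifts both spectra equally, and we assume from now on that $U\ge1$. The
letters $c$, $C$ denote positive constants independent of $\eps$.

For a symmetric bilinear form $q$ we write $q[u]=q(u,u)$. Its \emph{index}
$\ind q$ is the largest dimension of a subspace on which $q$ is negative
definite. We use the minimax principle \cite[Theorem~XIII.2]{RS} in the
following form, known as Glazman's lemma. \emph{If a selfadjoint operator is
bounded below, has discrete spectrum, and has the closed form $q$, then the
number of its eigenvalues in $(-\infty,\lambda)$, counted with multiplicity,
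equals $\ind(q-\lambda\|\cdot\|^2)$.}

The form of $\cH_\eps$ and its domain are
\begin{gather*}
 h_\eps[y]=\int_\R\bigl(y'^2+Uy^2+\alpha\eps^{-2}\Psi(x/\eps)\,y^2\bigr)dx,\\
 Q=\{y\in W_2^1(\R)\colon \sqrt U\,y\in L_2(\R)\}.
\end{gather*}
The form of $\cH$ is $h[f]=\int_{\R\setminus\{0\}}(f'^2+Uf^2)\,dx$ on
\[
 Q_0=\{f\in W_2^1(\R\setminus\{0\})\colon \sqrt U f\in L_2(\R),\
 f(\pm0)=\beta W(\pm1)\text{ for some }\beta\in\R\}.
\]
Indeed, $h$ is closed. Integration by parts against compactly supported elements
of $Q_0$ shows that its selfadjoint operator acts as $-f''+Uf$ and that
$W(1)f'(+0)=W(-1)f'(-0)$ on the domain of this operator. Hence it is a
restriction of $\cH$. A potential bounded below is in the limit point case at
$\pm\infty$ \cite[Theorem~X.8]{RS}, so \eqref{coupling} makes $\cH$ symmetric.
The two operators therefore coincide. In particular, $\lambda_k\ge1$.

\subsection{Change of Variable}
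For $0\le\eps\le\frac12$ let $\phi_\eps$ be the odd function given by
\[
 \phi_\eps(t)=
 \begin{cases}
  \eps t, & 0\le t\le1,\\
  \eps+(1-\eps)(t-1), & 1\le t\le2,\\
  t-1, & t\ge2 .
 \end{cases}
\]
For $\eps>0$ it is a homeomorphism of $\R$ that takes $I$ onto $(-\eps,\eps)$,
while $\phi_0$ collapses $I$ to the origin. Let $X$ be the Hilbert space of all
$u\in W_2^1(\R)$ for which
\[
 \|u\|_X^2=\int_\R\bigl(u'^2+U(\phi_0)\,u^2\bigr)dt<\infty .
\]
For $\eps>0$ the substitution $u=y\circ\phi_\eps$ is a linear bijection of $Q$
onto $X$, and
\begin{equation}\label{transfer}
 h_\eps[y]=\eps^{-1}a[u]+b_\eps[u],\qquad \|y\|^2=m_\eps[u],
\end{equation}
where
\begin{gather*}
 a[u]=\int_I(u'^2+\alpha\Psi u^2)\,dt,\qquad
 m_\eps[u]=\int_\R u^2\phi_\eps'\,dt,\\
 b_\eps[u]=\int_{\R\setminus I}\frac{u'^2}{\phi_\eps'}\,dt
           +\int_\R U(\phi_\eps)\,u^2\phi_\eps'\,dt .
\end{gather*}
These three forms are bounded on $X$, and they make sense for $\eps=0$ as well.
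The coefficients of $b_\eps$ and $m_\eps$ do not depend on $\eps$ outside
$[-2,2]$. On $[-2,2]$ they differ from their values at $\eps=0$ by $O(\eps)$
uniformly. Thus
\begin{equation}\label{regular}
 |(b_\eps-b_0)(u,z)|+|(m_\eps-m_0)(u,z)|\le c\,\eps\,\|u\|_X\|z\|_X,
 \qquad u,z\in X.
\end{equation}

\subsection{Decomposition of the Space}
Let $A$ be the bounded selfadjoint operator in $X$ with $(Au,z)_X=a(u,z)$. Its
spectral subspaces for $(-\infty,0)$, $\{0\}$ and $(0,\infty)$ give the
orthogonal decomposition
\[
 X=X_-\oplus X_0\oplus X_+,\qquad u=u_-+u_0+u_+ .
\]
We write $u_\perp=u_-+u_+$. Let $n$ be the number of negative eigenvalues of the
operator $-d^2/dt^2+\alpha\Psi$ in $L_2(I)$ with the Neumann conditions.

\begin{lemma}\label{LemGap}
We have $\dim X_-=n$, and there is $\gamma>0$ such that for all $u\in X$
\begin{equation}\label{gap}
 a[u_+]-a[u_-]\ge\gamma\|u_\perp\|_X^2,\qquad \|Au\|_X\ge\gamma\|u_\perp\|_X .
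\end{equation}
\end{lemma}

\begin{proof}
The value $a[u]$ depends only on $u|_I$, and these restrictions fill $W_2^1(I)$.
Hence $\dim X_-=\ind a=n$ by the minimax principle.

For \eqref{gap} it suffices to show that the spectrum of $A$ does not accumulate
at $0$. The operator $A$ vanishes on $Z=\{u\in X\colon u|_I=0\}$, so it leaves
$Z^\perp$ invariant. Consider on $Z^\perp$ the identity
\[
 \|u\|_X^2-a[u]=b_0[u]+\int_I\bigl(U(0)-\alpha\Psi\bigr)u^2\,dt .
\]
The last form is compact, because $W_2^1(I)$ is compactly embedded in $L_2(I)$.
The form $b_0$ has rank at most two on $Z^\perp$. Indeed, if $u\in Z^\perp$ and
$u(\pm1)=0$, then the function equal to $u$ outside $I$ and to $0$ on $I$ lies
in $Z$. It is orthogonal to $u$, so $u=0$ outside $I$. Thus $1-A$ is compact on
$Z^\perp$, and the spectrum of $A$ can accumulate only at $1$.
\end{proof}

\begin{lemma}\label{LemKernel}
For $f\in Q_0$ put $\hat f=f\circ\phi_0$ outside $[-1,1]$ and $\hat f=f(-0)W$ on
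$[-1,1]$. The map $f\mapsto\hat f$ is a linear bijection of $Q_0$ onto $X_0$,
and
\begin{equation}\label{kernel}
 b_0[\hat f]=h[f],\qquad m_0[\hat f]=\|f\|^2,\qquad
 b_0[\hat f]\le\|\hat f\|_X^2\le c\,b_0[\hat f].
\end{equation}
\end{lemma}

\begin{proof}
The equation $Au=0$ is the weak form of \eqref{Neumann} for $u|_I$. So $X_0$
consists of the $u\in X$ that are multiples of $W$ on $I$. The condition at the
origin in the definition of $Q_0$ says exactly that $f\circ\phi_0$ can be joined
continuously across $I$ by such a multiple, which must be $f(-0)W$. This gives
the bijection. The two equalities hold because $\phi_0'=0$ on $I$ and
$\phi_0'=1$ outside $I$. Finally,
\[
 \|\hat f\|_X^2=h[f]+f(-0)^2\int_I\bigl(W'^2+U(0)W^2\bigr)dt,
\]
and $f(-0)^2=2\int_{-\infty}^0ff'\,dx\le h[f]$.
\end{proof}

\section{Asymptotics of Bounded Spectrum of $\cH_\eps$: Eigenvalues}
\label{SecValues}

\begin{theorem}\label{ThValues}
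We have $N=n$. For every $k\ge1$ there is a constant $c$ such that
$|\lambda^\eps_{k+N}-\lambda_k|\le c\,\eps$ for all small $\eps$.
\end{theorem}

\begin{proof}
Fix $R>0$. All estimates below are uniform in $\lambda\in[-R,R]$. Put
$s_\eps=b_\eps-\lambda m_\eps$. By \eqref{transfer}, the number of eigenvalues
of $\cH_\eps$ below $\lambda$ is the index of the form $q=\eps^{-1}a+s_\eps$
on~$X$.

We have
$s_\eps[u]-s_0[u_0]=(s_\eps-s_0)[u_0]+2s_\eps(u_0,u_\perp)+s_\eps[u_\perp]$.
Hence, by \eqref{regular}, for small $\eps$
\begin{align*}
 |s_\eps[u]-s_0[u_0]|
 &\le c\,\eps\|u_0\|_X^2+2c\,\|u_0\|_X\|u_\perp\|_X+c\,\|u_\perp\|_X^2\\
 &\le\Bigl(c+\frac{4c^2}{\gamma}\Bigr)\eps\,\|u_0\|_X^2
     +\Bigl(c+\frac{\gamma}{4\eps}\Bigr)\|u_\perp\|_X^2\\
 &\le C\eps\,b_0[u_0]+\frac1{2\eps}\bigl(a[u_+]-a[u_-]\bigr).
\end{align*}
The last step uses \eqref{kernel}, \eqref{gap} and $c\le\gamma/(4\eps)$. Since
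$a[u]=a[u_-]+a[u_+]$, this means that $q^-\le q\le q^+$, where
\begin{equation}\label{sandwich}
 q^\pm[u]=\frac{2\mp1}{2\eps}\,a[u_-]
 +\Bigl((1\pm C\eps)\,b_0[u_0]-\lambda m_0[u_0]\Bigr)
 +\frac{2\pm1}{2\eps}\,a[u_+].
\end{equation}

Each of $q^\pm$ is an orthogonal sum of three bounded forms, so its index is the
sum of their indices. The first form is negative definite on the $n$-dimensional
space $X_-$, and the third is nonnegative. By Lemma~\ref{LemKernel}, the second
is the form $(1\pm C\eps)h-\lambda\|\cdot\|^2$ on $Q_0$. When $C\eps<1$, the
inequalities $\ind q^+\le\ind q\le\ind q^-$ therefore read
\begin{equation}\label{count}
 \#\{j\colon(1+C\eps)\lambda_j<\lambda\}
 \le\#\{j\colon\lambda_j^\eps<\lambda\}-n
 \le\#\{j\colon(1-C\eps)\lambda_j<\lambda\}.
\end{equation}

The choice $\lambda=-R$ shows that $\lambda_1^\eps,\dots,\lambda_n^\eps$ lie
below $-R$ for small $\eps$. As $R$ is arbitrary, they tend to $-\infty$. Now
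take $R=2\lambda_k$. Apply the right inequality in \eqref{count} with
$\lambda=(1-C\eps)\lambda_k$, and the left one with $\lambda$ decreasing to
$(1+C\eps)\lambda_k$. We obtain
\[
 (1-C\eps)\lambda_k\le\lambda^\eps_{k+n}\le(1+C\eps)\lambda_k .
\]
This proves the estimate. It also shows that every eigenvalue with number
greater than $n$ stays bounded, so $N=n$.
\end{proof}

\section{Where Does the Argument Come From?}\label{SecHistory}

\subsection{Historical Remarks}
\v Seba \cite{S} considered $\cH_\eps$ with $U=0$ and concluded that the limit
always separates the half-axes. Exceptional coupling constants were found for a
step profile in \cite{CAZEG}. Resonant limits for profiles with nonzero mean
were obtained in \cite{ACF}.

The proof of \eqref{goal} in \cite{GM} has two parts. Two-scale expansions with
correctors, built separately for $\alpha\in\Sigma_\Psi$ and
$\alpha\notin\Sigma_\Psi$, are turned into quasimodes and produce an eigenvalue
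near each $\lambda_k$. An analysis of weak limits of eigenfunctions, in four
lemmas, then excludes further bounded eigenvalues. The left and right
inequalities in \eqref{count} replace these two parts.

The shortest earlier route to the limit operator that we know is due to Golovaty
and Hryniv \cite{GH10}; see also \cite{GH13,G13,EM}. For $U=0$ they prove norm
resolvent convergence at the rate $\sqrt\eps$. They too treat two cases, and in
each they construct an inner approximation and correct its jumps at $\pm\eps$.
A resolvent bound of this order yields by itself only the rate $\sqrt\eps$ for
eigenvalues, and it does not determine their numbering. In \cite{GH25} the same
authors count the escaping eigenvalues when the background potential is
nonnegative and compactly supported. The equality $N=n$ is the counterpart of
their count for confining $U$.

For graphs with short edges there are much more general theories. They rest on a
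Kre\u\i n-type resolvent formula \cite{C}, on Lagrangian planes and generalized
norm resolvent convergence \cite{BLS}, or on analyticity of the rescaled
resolvent in $\eps$ \cite{B22}. For Laplacians on such graphs, escaping
eigenvalues are counted by the inertia of Hermitian matrices in \cite{BBKR}.

\subsection{Sources of the Method}
The tools used here are known. Passing to a fixed domain by a change of variable
is the classical treatment of boundary perturbations
\cite[Ch.~VII, \S6.5]{K}, and short edges are rescaled to a fixed length in
\cite{C,B22}. Splitting a form $\eps^{-1}a+b$ along the kernel of a nonnegative
form $a$ is standard for stiff problems \cite{L}. A quantitative theory based on
a gap condition like \eqref{gap} is developed in \cite{CKS}. What we add is the
observation that the problem of \cite{GM} has the shape \eqref{transfer}, and
that the indefiniteness of $a$ merely shifts the numbering by $n$, as
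\eqref{sandwich} shows.

\section{Asymptotics of Bounded Spectrum of $\cH_\eps$: Eigenfunctions}
\label{SecFunctions}

\subsection{Convergence Theorem}
Fix $k\ge1$. We first show that in the variable $t$ the eigenfunctions converge
as fast as the eigenvalues do.

\begin{lemma}\label{LemStretched}
For each small $\eps$ there is $v\in\ker(\cH-\lambda_k)$ with $\|v\|=1$ such
that
\[
 \|y^\eps_{k+N}\circ\phi_\eps-\hat v\|_X\le c\,\eps .
\]
\end{lemma}

\begin{proof}
Put $u=y^\eps_{k+N}\circ\phi_\eps$ and $\rho=\|u\|_X$. By \eqref{transfer},
\begin{equation}\label{weak}
 \eps^{-1}a(u,z)+b_\eps(u,z)-\lambda^\eps_{k+N}\,m_\eps(u,z)=0,\qquad z\in X .
\end{equation}
Hence $\|Au\|_X\le c\eps\rho$, and \eqref{gap} gives
$\|u_\perp\|_X\le c\eps\rho$. For $z\in X_0$ the first term of \eqref{weak}
vanishes. In the other two we replace $b_\eps$, $m_\eps$, $\lambda^\eps_{k+N}$,
$u$ by $b_0$, $m_0$, $\lambda_k$, $u_0$. By \eqref{regular} and
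Theorem~\ref{ThValues}, this yields
\begin{equation}\label{residual}
 |b_0(u_0,z)-\lambda_km_0(u_0,z)|\le c\,\eps\rho\,\|z\|_X,\qquad z\in X_0 .
\end{equation}

By Lemma~\ref{LemKernel}, $b_0$ is an equivalent inner product on $X_0$, and the
functions $\hat v_j$ form an orthogonal basis for it, with
$b_0(\hat v_i,\hat v_j)=\lambda_j\delta_{ij}$ and
$m_0(\hat v_i,\hat v_j)=\delta_{ij}$. Expand $u_0=\sum_j\beta_j\hat v_j$ and set
\[
 g=\sum_{j\colon\lambda_j=\lambda_k}\beta_jv_j,\qquad
 z=\sum_j\sgn(\lambda_j-\lambda_k)\,\beta_j\hat v_j ,
\]
where $\sgn0=0$. For this $z$ the left side of \eqref{residual} equals
\[
 \sum_j|\lambda_j-\lambda_k|\,\beta_j^2\ge d\,b_0[z],\qquad
 d=\inf_{\lambda_j\ne\lambda_k}|1-\lambda_k/\lambda_j|>0 .
\]
Therefore $b_0[u_0-\hat g]=b_0[z]\le c\,\eps^2\rho^2$. Together with the bound
on $u_\perp$ this gives
\begin{equation}\label{close}
 \|u-\hat g\|_X\le c\,\eps\rho .
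\end{equation}

It remains to normalize $g$. Since $m_\eps[u]=1$, estimates \eqref{regular} and
\eqref{close} give $\|g\|^2=m_0[\hat g]=1+O(\eps\rho^2)$. For small $\eps$ we
then have, by \eqref{close} and \eqref{kernel},
\[
 \rho^2\le4\|\hat g\|_X^2\le c\,h[g]=c\lambda_k\|g\|^2\le C(1+\eps\rho^2).
\]
So $\rho$ is bounded and $\|g\|=1+O(\eps)$. The function $v=g/\|g\|$ has the
required property.
\end{proof}

The square root in \eqref{goal} appears when we return to the variable $x$. Put
\[
 \varkappa=\Bigl(\int_I\bigl(W(t)-W(\sgn t)\bigr)^2dt\Bigr)^{1/2}.
\]

\begin{theorem}\label{ThFunctions}
For each small $\eps$ there is $v\in\ker(\cH-\lambda_k)$ with $\|v\|=1$ such
that
\begin{equation}\label{sharp}
 \|y^\eps_{k+N}-v\|=\varkappa\,|v(-0)|\,\sqrt\eps+O(\eps).
\end{equation}
In particular, $\|y^\eps_{k+N}-v\|\le c\sqrt\eps$.
\end{theorem}

\begin{proof}
Take $u$ and $v$ as in Lemma~\ref{LemStretched} and its proof. The function $v$
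solves $-v''+Uv=\lambda_kv$ on each half-axis, so $v$ and $v'$ are bounded for
$0<|x|\le1$. The bounds do not depend on $\eps$, because $v$ lies on the unit
sphere of a fixed finite-dimensional space. Let $v^*(t)=v(\phi_0(t))$ for
$|t|>1$, and $v^*(t)=v(\pm0)$ for $0<\pm t\le1$. The left side of \eqref{sharp}
is the norm in $L_2(\R,\phi_\eps'\,dt)$ of
\[
 u-v\circ\phi_\eps=(u-\hat v)+(\hat v-v^*)+(v^*-v\circ\phi_\eps).
\]
Note that $0<\phi_\eps'\le1$. The first term has norm $O(\eps)$ by
Lemma~\ref{LemStretched}. The third vanishes for $|t|\ge2$ and is uniformly
$O(\eps)$ elsewhere, since $|\phi_\eps-\phi_0|\le\eps$. The second vanishes
outside $I$. On $I$ it equals $v(-0)\bigl(W(t)-W(\sgn t)\bigr)$, and
$\phi_\eps'=\eps$ there. Its norm is thus exactly $\varkappa|v(-0)|\sqrt\eps$.
\end{proof}

The convergence theorem \cite[Theorem~6.1]{GM}, which is a step of the original
proof, now becomes a consequence.

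\begin{corollary}
Let $\mu_\eps$ be eigenvalues of $\cH_\eps$ with normalized eigenfunctions
$y_\eps$. Suppose that $\mu_\eps\to\mu\in\R$ and $y_\eps\to v$ weakly in
$L_2(\R)$ along a sequence $\eps\to0$. Then $v$ is an eigenfunction of $\cH$
with the eigenvalue $\mu$, and $\|y_\eps-v\|\to0$.
\end{corollary}

\begin{proof}
Since $\lambda_k\to\infty$, Theorem~\ref{ThValues} shows that for small $\eps$
we have $\mu_\eps=\lambda^\eps_{k+N}$, where $k$ is one of the finitely many
indices with $\lambda_k=\mu$. By Theorem~\ref{ThFunctions}, the distance from
$y_\eps$ to the unit sphere of $\ker(\cH-\mu)$ tends to zero. This sphere is
compact, so the convergence is strong and $v$ lies on it.
\end{proof}

\subsection{Main Result}

\begin{theorem}[{\cite[Theorem~6.2]{GM}}]\label{ThMain}
Let $\alpha\in\R$, let $\Psi$ be a profile, and suppose that
$\sigma(S_-)\cap\sigma(S_+)=\emptyset$. For each $k\ge1$ there are constants
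$c_1$, $c_2$ such that, with a suitable choice of the sign of $y^\eps_{k+N}$,
\[
 |\lambda^\eps_{k+N}-\lambda_k|\le c_1\eps,\qquad
 \|y^\eps_{k+N}-v_k\|_{L_2(\R)}\le c_2\sqrt\eps
\]
for all $\eps\in(0,1)$.
\end{theorem}

\begin{proof}
In the limit point case the equation $-v''+Uv=\lambda v$ has, up to a factor, at
most one square integrable solution on each half-axis. Hence the spectra of
$S_\pm$ are simple, and by the assumption so is the spectrum of $S_-\oplus S_+$.
For $\alpha\in\Sigma_\Psi$, conditions \eqref{coupling} determine an
eigenfunction from its restriction to the negative half-axis, so the spectrum of
$\cH$ is again simple. Thus $v=\pm v_k$ in Theorem~\ref{ThFunctions}, and
Theorems~\ref{ThValues} and~\ref{ThFunctions} give both estimates for $\eps$
below some $\eps_0>0$. For $\eps\in[\eps_0,1)$ the perturbing potentials are
uniformly bounded. Both left sides are then bounded, and it suffices to enlarge
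$c_1$ and $c_2$.
\end{proof}

\begin{remark}
Formula \eqref{sharp} shows when the rate $\sqrt\eps$ in Theorem~\ref{ThMain} is
attained. If $\alpha\notin\Sigma_\Psi$ or $\alpha\Psi\equiv0$, then
$\varkappa=0$ and the eigenfunctions converge at the rate $\eps$. Otherwise $W$
is continuous and nonconstant, so $\varkappa>0$. In that case also
$v_k(-0)\ne0$. Indeed, if $v_k(-0)=0$, then \eqref{coupling} gives $v_k(+0)=0$
and $v_k'(\pm0)\ne0$, so that $\lambda_k\in\sigma(S_-)\cap\sigma(S_+)$. The
order $\sqrt\eps$ is then exact for every $k$. For these $\alpha$, the
eigenfunction bound $c_2\eps$ printed in \cite[Lemma~6.6]{GM} must therefore be
read as $c_2\sqrt\eps$, as in the main theorem of that paper.
\end{remark}

\end{document}
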